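# A short proof of the criterion for perfect state transfer in association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Godsil, Guo and Vanhove characterized perfect state transfer in graphs that belong to an association scheme. We give a complete proof of their theorem in four short paragraphs. It reads one column of a matrix, divides by one greatest common divisor, and takes one trace. Apart from the standard facts used to state the theorem, it needs only elementary divisibility and the rational root theorem.

## 1. The theorem

A symmetric *association scheme* on $n$ points is a set of nonzero symmetric $0/1$ matrices $A_0=I,A_1,\dots,A_d$, called *classes*, whose sum is the all-ones matrix and whose complex span $\mathcal A$ is closed under multiplication. We recall two textbook facts [2, Chapter 2].

- Each class has constant positive column sums, since these form the diagonal of $A_i^2\in\mathcal A$. In particular, **every class has a 1 in every column**.
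- The algebra $\mathcal A$ has a basis $E_0,\dots,E_d$ of pairwise orthogonal projections with sum $I$.

A graph $X$ *belongs to the scheme* if its adjacency matrix $A$ lies in $\mathcal A$. Write
$$A=\sum_{j=0}^d\lambda_jE_j,\qquad \lambda_0\ge\dots\ge\lambda_d .$$
Such a graph is regular, so its largest eigenvalue $\lambda_0$ is its valency $k$. We assume $k>0$, since an edgeless graph has no state transfer.

Let $u\ne v$ be vertices and let $t>0$. There is *perfect state transfer* from $u$ to $v$ at time $t$ if $e^{itA}e_u$ is a scalar multiple of $e_v$. Negative times reduce to positive ones by complex conjugation.

Let $T$ be the class containing $(u,v)$. If $T^2=I$, then $TE_j=\pm E_j$ for each $j$. In that case $\mathcal I^+$ and $\mathcal I^-$ denote the sets of indices with sign $+$ and $-$ respectively.

**Theorem 1** (Coutinho, Godsil, Guo and Vanhove [1, Theorem 4.3]). *There is perfect state transfer in $X$ from $u$ to $v$ at time $t$ if and only if all of the following hold.*

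*(i) $T$ is a permutation matrix of order two with no fixed points.*

*(ii) The eigenvalues of $X$ are integers.*

*(iii) With $\alpha=\gcd_j(\lambda_0-\lambda_j)$, the integer $(\lambda_0-\lambda_j)/\alpha$ is even for $j\in\mathcal I^+$ and odd for $j\in\mathcal I^-$, and $t$ is an odd multiple of $\pi/\alpha$.*

In [1], "even" and "odd" are written equivalently as $\operatorname{ord}_2(\lambda_0-\lambda_j)>\operatorname{ord}_2(\alpha)$ and $\operatorname{ord}_2(\lambda_0-\lambda_j)=\operatorname{ord}_2(\alpha)$. The statement there lists the $\lambda_j$ as distinct. We allow repetitions, and $X$ may be disconnected.

## 2. Earlier proofs and what is new

The proof in [1] has four stages.

1. It shows that $e^{itA}=\gamma T$ for some phase $\gamma$, following Godsil [3, Theorem 4.1].
2. It deduces that $X$ is periodic, and obtains (ii) by quoting the classification of periodic graphs [3, Corollary 3.3].
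3. It identifies $\gamma$ by Perron–Frobenius theory.
4. It obtains a system of congruences for $t$ and states, without details, that (iii) describes when the system is solvable and what its solutions are.

Another route is Coutinho's criterion for arbitrary graphs [4, Theorem 2.4.4]. It rests on strong cospectrality and on Godsil's theorem that the relevant eigenvalues are integers or quadratic integers [5, Theorem 6.1].

Direct arguments are known for individual stages. For abelian Cayley graphs, Tan, Feng and Cao [6, Lemma 2.2] prove integrality by summing the phase equations over all characters. They then solve the congruences using $2$-adic valuations and a linear Diophantine equation [6, Theorem 2.4]. Song [7, Theorem 3.2] gives a short solution of the congruences by Bézout's identity, assuming strong cospectrality and integrality.

**What is new here is the proof, not the theorem.** The arguments above begin with integer eigenvalues, proved or assumed, and then solve for the time. We reverse this order. The given time supplies integers $t(\lambda_0-\lambda_j)/\pi$. Dividing them by their gcd gives (iii) at once, with a real number $a$ in place of $\alpha$. It remains only to check that this one number is an integer.

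Several ingredients have precedents. Our trace is the matrix form of the character sum in [6]. Working with $kI-A$ and writing (iii) in terms of parity are familiar from Laplacian state transfer [8]. Rescaling the spectrum by the transfer time is standard for weighted graphs [9], and a real gcd of eigenvalue differences appears in [7, Remark 1.3]. No result of these papers is used below.

## 3. Proof of Theorem 1

Put $L=kI-A$ and $\mu_j=k-\lambda_j$, and let
$$W=e^{-itL}=\sum_j e^{-it\mu_j}E_j\in\mathcal A .$$
Since $W=e^{-itk}e^{itA}$, perfect state transfer means that column $u$ of $W$ is a multiple of $e_v$. Assume this in Steps 1–3.

**Step 1: read one column.** The columns of $L$ sum to $0$, so by the exponential series the columns of $W$ sum to $1$. Thus column $u$ of $W$ is exactly $e_v$. The entries of $W$ are constant on each class, and every class meets column $u$. So $W$ is $1$ on $T$ and $0$ on every other class, that is, $W=T$. Hence the symmetric $0/1$ matrix $T$, which has zero diagonal, has column sums $1$. This is (i).

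**Step 2: divide by a gcd.** Comparing eigenvalues in $W=T$ shows that $m_j=t\mu_j/\pi$ is an integer, even for $j\in\mathcal I^+$ and odd for $j\in\mathcal I^-$. Since $T\ne I$, some $m_j$ is odd, so $g=\gcd_j m_j$ is odd. Put $r_j=m_j/g$ and $a=g\pi/t$. Then $\gcd_j r_j=1$ and
$$\mu_j=a\,r_j,\qquad r_j\equiv m_j \pmod 2,\qquad t=g\,\frac{\pi}{a}. \tag{$*$}$$
This is (iii) with $a$ in place of $\alpha$.

**Step 3: take a trace.** We have
$$0\ne nk=\operatorname{tr}L=a\sum_j r_j\operatorname{rank}E_j ,$$
so $a$ is rational. Each $\mu_j=ar_j$ is therefore a rational root of the monic integer polynomial $\det(xI-L)$, and hence an integer. This is (ii). The reduced denominator of $a$ now divides every $r_j$, so it is $1$. Thus $\alpha=\gcd_j(ar_j)=a$, and $(*)$ is (iii).

**Converse.** Assume (i)–(iii), and write $t=q\pi/\alpha$ with $q$ odd. Then $e^{-it\mu_j}=(-1)^{q\mu_j/\alpha}$ equals $1$ on $\mathcal I^+$ and $-1$ on $\mathcal I^-$. So $W=T$, and $We_u=e_v$ by (i). ∎

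## 4. What has been removed

The table compares the two proofs. It counts only the part of [3] that [1] actually needs.

| Task | Proof in [1], with what it quotes | Section 3 |
|---|---|---|
| Phase | Carry an unknown $\gamma$, then apply Perron–Frobenius theory. | The columns of $W$ sum to $1$. The same fact gives (i). |
| Integrality | Pass to time $2t$ to get periodicity. Show that the transition matrix is scalar on components. Use determinants to show that the scalars are roots of unity. Pass to a further multiple of $t$ to get rational eigenvalue ratios. Apply the rational root theorem. | Take one trace and apply the rational root theorem. |
| Time and parity | Solve a system of congruences for $t$. The details are omitted in [1]; compare [6, 7]. | Divide by $g$ and check that $a=\alpha$. |

Unlike the route through [4, 5], our proof uses no eigenvalue supports, strong cospectrality or quadratic fields.

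One could also shorten [1] by adapting the character sum of [6] to schemes and then inserting the parity theorem of [7]. I know of no written proof that does so, but it would be the closest competitor, and the gain over it is smaller. That combination would still carry the phase and prove a separate result on solving the congruences. Here the phase disappears in the first line of Step 1, and the separate result is replaced by the definition of $a$ and the last two sentences of Step 3.

## 5. Two complements

Nothing in this section is needed for Theorem 1.

### Real weights

In our order of argument, only Step 3 uses the fact that $A$ is an adjacency matrix. Steps 1 and 2, and the converse with $a$ in place of $\alpha$, therefore prove the following without change. For the Johnson scheme, compare [9, Theorem 3.1].

**Proposition 2.** *Let $A=\sum_j\lambda_jE_j$ be any real matrix in $\mathcal A$, with row sum $k$. Then $e^{itA}e_u$ is a multiple of $e_v$ if and only if (i) holds and there are a real number $a>0$ and integers $r_j$ with gcd $1$ such that*

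- *$k-\lambda_j=ar_j$ for all $j$;*
- *$r_j$ is even exactly when $j\in\mathcal I^+$;*
- *$t$ is an odd multiple of $\pi/a$.*

The nonzero trace in Step 3 is essential: integer entries alone do not force integer eigenvalues. In the distance scheme of the $8$-cycle, take $A=A_1-A_3$. On the $j$th Fourier vector, $A_4$ has eigenvalue $(-1)^j$ and $A$ has eigenvalue
$$2\cos(\pi j/4)-2\cos(3\pi j/4).$$
This is $0$ for even $j$ and $\pm2\sqrt2$ for odd $j$. So $e^{itA}=A_4$ at $t=\pi/(2\sqrt2)$, and perfect state transfer occurs with irrational eigenvalues.

### Distance-regular graphs

For completeness, we also derive the distance-regular form of the criterion without quoting the lemmas of [1].

**Corollary 3** ([1, Corollary 4.5]). *Let $X$ be distance-regular with diameter $d\ge1$ and eigenvalues $\lambda_0>\dots>\lambda_d$. There is perfect state transfer from $u$ to $v$ at time $t$ if and only if*

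- *$X$ is antipodal with classes of size two, one of which is $\{u,v\}$;*
- *the eigenvalues of $X$ are integers;*
- *$(\lambda_0-\lambda_j)/\alpha\equiv j\pmod 2$ for all $j$, and $t$ is an odd multiple of $\pi/\alpha$.*

*Proof.* Apply Theorem 1 to the scheme of distance matrices $A_0,\dots,A_d$. It suffices to show that if $A_i$ is a permutation matrix with $i\ge1$, then $i=d$ and $A_dE_j=(-1)^jE_j$.

Suppose $i<d$. Every vertex $y$ is the only vertex at distance $i$ from some vertex $x$. It therefore separates $x$ from the vertices at distance $d$ from $x$. So every vertex is a cut vertex, which is false for a leaf of a spanning tree. Hence $i=d$.

The signs follow from a standard interpolation argument. Write $A_dE_j=\varepsilon_jE_j$ with $\varepsilon_j=\pm1$, and take $x,y$ at distance $d$. We have
$$E_j=\prod_{l\ne j}\frac{A-\lambda_lI}{\lambda_j-\lambda_l},$$
and $(A^s)_{xy}=0$ for $s<d$. Therefore
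$$\varepsilon_j(E_j)_{yy}=(A_dE_j)_{yy}=(E_j)_{xy}=\frac{(A^d)_{xy}}{\prod_{l\ne j}(\lambda_j-\lambda_l)} .$$
The numerator is positive, and the denominator has exactly $j$ negative factors. Since $(E_j)_{yy}\ge0$, we get $\varepsilon_j=(-1)^j$. ∎
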